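\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Hilb}{\operatorname{Hilb}^{sc}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{Degenerate curves on a del Pezzo $3$-fold:\\
{\Large Obstructions of higher order along bad lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth curve on a smooth hyperplane section $S$ of a smooth
del Pezzo $3$-fold $V$, and put $\chi=\chi(V,\mathcal I_C(S))$. Nasu proved
that all small deformations of $C$ lie on hyperplane sections if $\chi\ge1$
and every line on $S$ disjoint from $C$ has trivial normal bundle in $V$.
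We remove the hypothesis on lines when $\chi$ exceeds an explicit bound
and $V$ contains no cone. Neither restriction can be omitted: for $\chi=1$
and genus at least $2$ Nasu's hypothesis is necessary, and every cubic
$3$-fold with an Eckardt point carries counterexamples with arbitrarily
large $\chi$. Under Nasu's hypothesis we also compute the complete local
ring of the Hilbert scheme at $C$.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth del Pezzo $3$-fold, with $-K_V=2H$ and degree $n=H^3$.
Let $S\in|H|$ be smooth, and let $C\subset S$ be a smooth connected curve
of degree $d$ and genus $g$. Write $\Hilb V$ for the Hilbert scheme of
smooth connected curves on $V$. The curve $C$ is \emph{stably degenerate}
if every curve in some neighborhood of $[C]$ lies on a member of $|H|$.
We put
$$\chi:=\chi(V,\mathcal I_C(S))=g-d+n+1 .$$
If $\chi\le0$, then $C$ is not stably degenerate for reasons of dimension
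\cite[Proposition~4.8]{N}. The remaining case is the subject of a question
of Mukai \cite[Problem~1.1]{N}. Its origins are Mumford's non-reduced
component \cite{Mum} and the work of Kleppe \cite{Kl} and Ellia \cite{El}
on cubic surfaces in $\PP^3$.

\begin{prob}
Suppose that $\chi\ge1$ and $H^1(V,\mathcal I_C(S))\ne0$. Is $C$ stably
degenerate, and is $\Hilb V$ singular at $[C]$?
\end{prob}

A line on $V$ is \emph{good} if its normal bundle is trivial, and
\emph{bad} otherwise. Let $b$ be the number of bad lines on $S$ that are
disjoint from $C$.

\begin{thm}[Nasu {\cite[Theorem~1.3]{N}}]\label{nasu}
If $\chi\ge1$ and $b=0$, then $C$ is stably degenerate, and $\Hilb V$ is
nonsingular at $[C]$ exactly when $H^1(V,\mathcal I_C(S))=0$.
\end{thm}

For $b>0$, Nasu gives a counterexample on the blow-up $V_7$ of $\PP^3$ at
a point, whose exceptional divisor $P$ is a plane
\cite[Proposition~5.4]{N}. His proof of Theorem~\ref{nasu} computes the
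primary obstruction, as do \cite{Cu,MN} and the later papers
\cite{N3,Np,Nc,Nd,Nq} on other surfaces and ambient spaces. This
obstruction vanishes in the direction attached to a bad line, and we know
of no earlier result on stable degeneracy for $b>0$ and $n\le5$ beyond the
unobstructed case $H^1(V,\mathcal I_C(S))=0$.

A point of $V$ is a \emph{vertex} if infinitely many lines pass through
it. These lines sweep out a \emph{cone}. For $n\ge3$, cones occur only on
$V_7$ and on cubic $3$-folds with an Eckardt point (Lemma~\ref{lines}).
Our main theorem is the following.

\begin{thm}\label{main}
Suppose that $b\ge1$ and that none of the $b$ bad lines contains a vertex.
Then $C$ is stably degenerate if $\chi\ge\chi_0$, where
$$\begin{array}{c|cccc}
n&1&2&3&\ge4\\\hline
\chi_0&290b+35&30b+14&8b+7&2b+2 .
\end{array}$$
In particular, if $V$ contains no cone, then $C$ is stably degenerate,
with no hypothesis on lines, as soon as $\chi\ge10,\,12,\,55,\,224,\,2355$
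for $n=5,4,3,2,1$ respectively.
\end{thm}

The next two theorems show that a bound on $\chi$ and a condition on
cones are both needed. The \emph{order} of a line $E$, and the point
$\xi(E)$ on a line of order $2$, are defined in \S\ref{threefold}.

\begin{thm}\label{sharp}
Assume that $g\ge2$.
\begin{enumerate}
\item If $\chi=1$, then $C$ is stably degenerate if and only if $b=0$.
\item Suppose that $b=1$, that the bad line $E$ has order $2$, and that
$\xi(E)$ lies on no other line of $S$. (The last two conditions always
hold if $n=5$.) Then $C$ is stably degenerate if and only if $\chi\ge2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{cones}
Consider the pairs $(d,g)$ of all curves $C\subset S\subset V$ that have
$\chi\ge1$ and are not stably degenerate. If $V$ contains no cone, there
are only finitely many such pairs. For $n\ge3$ the converse also holds.
\end{thm}

Finally we strengthen the second assertion of Theorem~\ref{nasu}.

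\begin{thm}\label{ring}
Assume that $\chi\ge1$ and $g\ge2$, and let $m$ be the number of lines on
$S$ disjoint from $C$.
\begin{enumerate}
\item If $b=0$, then
$$\widehat\cO_{\Hilb V,[C]}\simeq
k[[X_1,\dots,X_{d+g+n},y_1,\dots,y_m]]/(y_1^2,\dots,y_m^2).$$
Thus the component through $[C]$ has multiplicity $2^m$.
\item For arbitrary $b$, the scheme $\Hilb V$ is nonsingular at $[C]$ if
and only if $H^1(V,\mathcal I_C(S))=0$, or $V=V_7$ and $C\cap P=\emptyset$.
\end{enumerate}
\end{thm}

We do not claim that the values of $\chi_0$ are optimal. For
$2\le\chi<\chi_0$ we have the criteria of \S\ref{obstruction} but no
complete classification, and for $n\le2$ we do not decide the converse in
Theorem~\ref{cones}.

We start from the deformations with a pole introduced by Mukai and Nasu
\cite{MN}, regarded as deformations of an open surface as in
\cite[\S3]{N}. In \S\ref{pole} we control their obstructions to all
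orders. This suffices unless $C$ has small degree on the fibers of a conic
bundle on $S$. In that case we deform the fibers as multisecant conics of
$C$ (\S\ref{conics}). Theorems~\ref{main} and~\ref{ring} are proved in
\S\ref{obstruction}, and Theorems~\ref{sharp} and~\ref{cones} in
\S\ref{examples}.

\paragraph{Notation and Conventions}
The ground field $k$ is algebraically closed of characteristic $0$. A line
is a smooth rational curve of $H$-degree $1$. We put
$L:=N_{S/V}\simeq\cO_S(-K_S)$, $R:=k[[t]]$ and $R_p:=R/(t^p)$. If $\cC$ is
a deformation over $R$, then $\cC_p$ is its restriction to $R_p$. Numbers
in references to \cite{N} are those of the arXiv version.

\section{Preliminaries}

\subsection{Del Pezzo surfaces}

A nef divisor on $S$ is base point free, with the single exception of
$-K_S$ when $n=1$. A general member of a nef and big linear system is
irreducible.

\begin{lem}\label{zariski}
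Let $G$ be an effective divisor on $S$.
\begin{enumerate}
\item We have $G\sim G_0+\sum k_\ell\,\ell$, the sum being over the lines
with $k_\ell:=-G\cdot\ell>0$. These lines are disjoint, and $G_0$ is nef
and orthogonal to them. Moreover $h^0(G)=h^0(G_0)$ and
$h^1(G)=\sum\binom{k_\ell}2$.
\item If $\Gamma$ is nef and big and $G_0\cdot\Gamma\le u$, then $u\ge0$
and $h^0(G)\le\binom{u+2}2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from \cite[Lemma~2.2]{N}, Kodaira vanishing and
Riemann--Roch. For (2), take $\Gamma$ irreducible. Since $\Gamma^2\ge1$,
$$h^0(G_0)\le\sum_{j\ge0}h^0\bigl((G_0-j\Gamma)|_\Gamma\bigr)
\le\sum_{j=0}^u(u-j+1).\qedhere$$
\end{proof}

\subsection{Lines on del Pezzo threefolds}\label{threefold}

For a line $E\subset S$ there is an exact sequence
\begin{equation}\label{normal}
0\longrightarrow N_{E/S}=\cO(-1)\longrightarrow N_{E/V}
\longrightarrow L|_E=\cO(1)\longrightarrow0 .
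\end{equation}
Hence $H^1(N_{E/V})=0$, and $E$ is bad exactly when \eqref{normal} splits.
The map $H^0(V,H)\to H^0(\cO_E(1))$ is onto. Indeed, $|H|$ is free for
$n\ge2$, and for $n=1$ no member of the pencil $|-K_S|$ contains $E$.

A \emph{$j$-fold extension} of $E$ is an effective Cartier divisor on the
scheme $jS$ whose restriction to $S$ is $E$. Locally its ideal in $V$ is
$(x,z^j)$, where $z$ defines $S$ and $(x,z)$ defines $E$. The obstruction
to prolonging it to a $(j+1)$-fold extension lies in
$$H^1(N_{E/S}\otimes L^{-j})=H^1(\cO_E(-j-1)).$$
A prolongation is unique, since the corresponding $H^0$ vanishes. The
\emph{order} $r(E)\in\{1,2,\dots,\infty\}$ is the supremum of the $j$ for
which a $j$-fold extension exists.

A $2$-fold extension is the same as a splitting of \eqref{normal}, so
$r(E)=1$ if and only if $E$ is good. If $r(E)=2$, the nonzero obstruction
$o(E)\in H^1(\cO_E(-3))=H^0(\cO_E(1))^\vee$ is, up to a scalar, evaluation
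at a point $\xi(E)\in E$. On a cubic $3$-fold the lines of order $3$ are
the triple lines of Murre \cite{Mur}.

Let $\mathrm{ev}$ be the map from the universal line to $V$. Its source is
a smooth $3$-fold along $E$. For $x\in E$, let $\rho(E,x)$ be the length
at $(E,x)$ of the fiber $\mathrm{ev}^{-1}(x)$. If $E$ is good, then
$\mathrm{ev}$ is \'etale along $E$, so $\rho(E,x)=1$.

We use the following constants.
$$\begin{array}{c|cccc}
n&1&2&3&4,5\\\hline
\delta&6&4&3&2\\
\nu&60&12&6&4
\end{array}$$
By the classification of del Pezzo $3$-folds \cite{Is,Fu}, the ring
$\bigoplus_jH^0(V,jH)$ has generators and relations in degrees at most
$\delta$.

At most $\nu$ lines pass through a general point of $V$, by B\'ezout's
theorem. For $n=4,5$ they are cut out by conics in $\PP^2$, and for $n=3$
by a conic and a cubic. For $n=2,1$, substituting a parametrized line in
the equation of $V$ gives equations of degrees $1,\dots,4$ in
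$\PP(1^4,2)$, and of degrees $1,\dots,6$ in $\PP(1^4,2^2,3)$,
respectively.

\begin{lem}\label{lines}
\begin{enumerate}
\item For $n=6,8$ there are no bad lines. The bad lines of $V_7$ are those
in $P$. For $n\ge3$, $V$ contains a cone if and only if $V=V_7$ or $V$ is
a cubic of the form $x_0^2x_1+f(x_1,\dots,x_4)=0$, that is, a cubic with
an Eckardt point.
\item Let $n\le5$, and let $E\subset S$ be a line containing no vertex.
Then $r(E)\le\delta$. If $x\in E$ lies on another line of $S$, then
$\rho(E,x)\le\nu-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A line that meets an open orbit of $\operatorname{Aut}^0V$ is free,
hence good, whereas a ruling of a cone is bad. This settles $n\ge6$.

For $3\le n\le5$, every surface on $V$ has degree divisible by $n$. A cone
lies in the tangent space $\PP^3$ at its vertex, and by its degree it lies
on no quadric of this $\PP^3$. This is impossible for $n=4,5$. For $n=3$,
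write the equation as $x_0^2x_1+x_0f_2+f_3$, with the vertex at
$(1:0:0:0:0)$. Then $x_1$ divides $f_2$, and we complete the square.
Conversely, the section $x_1=0$ of such a cubic is a cone.

(2) Suppose that $Y$ is a $(\delta+1)$-fold extension of $E$. Let
$z\in H^0(V,H)$ define $S$, and let $u_0,u_1\in H^0(V,H)$ restrict to a
basis of $H^0(\cO_E(1))$. The $z$-adic filtration of $\cO_Y$ has quotients
$\cO_E(-i)$ for $0\le i\le\delta$. Therefore
$$k[u_0,u_1,z]_j\longrightarrow H^0(Y,jH)$$
is bijective for $j\le\delta$. Restriction to $Y$ in these degrees thus
extends to a surjection of graded rings
$\bigoplus_jH^0(V,jH)\to k[u_0,u_1,z]$. So $E$ lies on a plane in $V$, and
all its points are vertices. This is a contradiction.

Where its source is a smooth $3$-fold and it is quasi-finite,
$\mathrm{ev}$ is flat. On that open set its fibers have length at most
$\nu$. The second line through $x$ contributes at least $1$ to this length.
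\end{proof}

\subsection{Degenerate curves}

We collect the results of \cite{N} that we use.

\begin{prop}[Nasu]\label{facts}
Assume that $\chi\ge1$. If $g\le1$, then $H^1(\mathcal I_C(S))=0$ and $C$
is stably degenerate. If $g\ge2$, the following hold.
\begin{enumerate}
\item The lines $E_1,\dots,E_m$ on $S$ disjoint from $C$ are mutually
disjoint. Put $E=\sum E_i$. Then $H^0(L(E))\to H^0(L|_C)$ is bijective,
and $H^1(L(3E-C))=0$.
\item Near $[C]$, the scheme of pairs $C'\subset S'$ with $S'\in|H|$
embeds in $\Hilb V$ as a smooth closed subscheme $W$ of dimension $d+g+n$.
\item If $b=0$, a first order deformation of $C$ that is not tangent to
$W$ does not lift to $R_3$.
\item If $n\ne7$, a general member of $|H|$ contains no bad line.
\end{enumerate}
\end{prop}
For the first assertion see \cite[Lemmas~4.5 and~4.10]{N}. Part (1) is
\cite[Proposition~2.4 and proof of Lemma~2.5]{N}. Parts (2), (3) and (4)
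are \cite[Lemma~4.7, Proposition~4.12 and Lemma~2.8]{N}.

Let $g\ge2$ and $\chi\ge1$. Then $b\le m\le9-n$. Since
$H^1(L)=H^1(N_{C/S})=0$, the scheme $W$ is smooth over $|H|$, and
$$h^1(\mathcal I_C(S))=m,\qquad h^1(N_{C/V})=m+\chi-1 .$$
Put $M:=C+2K_S-3E$. Then $M\cdot E_i=1$, and Serre duality and
Riemann--Roch give
\begin{equation}\label{M}
h^1(M)=h^1(M+E)=0,\qquad h^0(M)=\chi-1,\qquad h^0(M+E)=\chi-1+m .
\end{equation}

\begin{lem}\label{arcs}
Suppose that, for every deformation $\cC$ of $C$ in $V$ over $R$ and every
$p$, the scheme $\cC_p$ lies on a deformation of $S$ over $R_p$. Then $C$
is stably degenerate.
\end{lem}
\begin{proof}
As $H^1(\cO_V)=0$, deformations of $S$ are families of members of $|H|$.
So for every $p$ the map $H^0(V,H)\otimes R\to H^0(\cC,H)$ sends some
primitive vector to a multiple of $t^p$. Hence this map is not injective,
and the generic fiber of $\cC$ lies on a member of $|H|$. The curves with
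this property form a closed set. It contains every arc through $[C]$, so
it contains a neighborhood of $[C]$.
\end{proof}

\section{Deformations with a pole}\label{pole}

Let $E=\sum E_i$ be a disjoint union of lines on $S$, of orders $r_i$. Put
$S^\circ=S\setminus E$, and let $\Sigma$ be a deformation of $S^\circ$ in
$V\setminus E$ over $R_p$. Let $\beta_i\le p$ be the largest integer such
that $\Sigma$ modulo $t^{\beta_i}$ extends to a deformation of
$S^\circ\cup E_i$. Put
$$k_i=0\quad\text{if }\beta_i=p,\qquad\qquad
k_i=\lfloor p/\beta_i\rfloor+1\quad\text{if }\beta_i<p .$$

\begin{thm}\label{open}
\begin{enumerate}
\item If $\beta_i<p$, then $p\le(r_i+1)\beta_i$. In particular
$k_i\le r_i+2$.
\item On the members of a sufficiently fine open cover of $S$ there are
lifts of $\Sigma$ to $R_{p+1}$ whose differences form a cocycle $\mu$ of
$L(\sum k_iE_i)$. On the members disjoint from $E$, the lifts may be
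chosen arbitrarily.
\item If $p=(j+1)\beta_i$ with $j\ge1$, then $k_i=j+2$, and the class of
$\mu|_{E_i}$ in $H^1(\cO_{E_i}(-j-1))$ is, up to a nonzero scalar, the
obstruction to prolonging the $j$-fold extension of $E_i$.
\end{enumerate}
\end{thm}
\begin{proof}
We work along one line $E_i$ and write $\beta=\beta_i$. By induction on
$p$ we prove the theorem together with the following normal form.
\begin{quote}
$(*)$ If $\beta<p$, then near each point of $E_i$ the scheme $\Sigma$ is
given by $z=t^\beta/x$. Here $x,z\in\cO_V[t]$, and modulo $t$ the function
$z$ defines $S$ and the pair $(x,z)$ defines $E_i$.
\end{quote}
For $p=1$ the statement $(*)$ is empty. Assume it for $p$.

\emph{The case $\beta=p$.} Lift the extension of $\Sigma$ across $E_i$
locally. The differences are regular along $E_i$, as required in (2).

Let $\Sigma'$ be any global lift of $\Sigma$. It differs from the local
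lifts by rational sections of $L$ that all have the same polar part along
$E_i$. A pole of order $e\ge1$ gives a nonzero section of
$L(eE_i)|_{E_i}=\cO(1-e)$. Hence either there is no pole and $\Sigma'$
extends across $E_i$, or there is a simple pole whose polar part
trivializes $L(E_i)|_{E_i}$. In the second case $\Sigma'$ has the form
$(*)$, and this trivialization is given in every chart by $z\mapsto1/x$.

\emph{The case $\beta<p$.} Define the local lifts by the formulas $(*)$.
Take two charts $(x,z)$ and $(x',z')$ at a point $y\in E_i$, and put
$$f=xz-t^\beta,\qquad f'=x'z'-t^\beta .$$
Let $F^e\subset\cO_{V,y}[t]$ be the ideal generated by the $t^az^l$ with
$a+l\beta\ge e$. Modulo $F^{e+1}$, an element of $F^e$ has the form
$\sum_{l\le e/\beta}a_lt^{e-l\beta}z^l$. For $e\le p$, its restriction to
the lift $z=t^\beta/x$ is $t^e\sum a_lx^{-l}$ modulo $t^{e+1}$.

Suppose that $\sum a_lx^{-l}$ vanishes on $S^\circ$. If the top index $l$
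is positive, then $a_l$ is divisible by $x$ on $S$, and we can remove the
top term by subtracting a multiple of $f$. Repeating this, we see that the
element lies in $(f)+F^{e+1}$. Since $f'$ vanishes on $\Sigma$, we can
apply this argument for $e=0,\dots,p-1$. We obtain
\begin{equation}\label{division}
f'\equiv uf+\sum_{l\le p/\beta}a_lt^{p-l\beta}z^l\pmod{F^{p+1}}
\end{equation}
for some $u$. The difference of the two lifts is therefore the normal
field
$$z'\longmapsto (x')^{-1}\sum_{l\le p/\beta}a_lx^{-l}.$$
Its pole has order at most $k_i$, which proves (2).

Put $j+1=\lceil p/\beta\rceil$ and set $t=0$ in \eqref{division}. We get
$x'z'\equiv uxz$ modulo $z^{j+1}$, so $x'\in(x,z^j)$. By symmetry, the
ideals $(x,z^j)$ glue to a $j$-fold extension of $E_i$. Thus $j\le r_i$,
which proves (1).

If $p=(j+1)\beta$, then at $t=0$ we have
$x'z'\equiv uxz+a_{j+1}z^{j+1}$ modulo $z^{j+2}$. So the obstruction to
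prolonging the extension is the cocycle $x'\mapsto a_{j+1}z^{j+1}/z'$. The
leading polar term of $\mu$ is $z'\mapsto a_{j+1}/(x'x^{j+1})$. The two
differ by the factor $(xz)^{j+1}$, so they correspond under the
trivialization of $L(E_i)|_{E_i}$ found in the first case. This proves (3).

It remains to prove $(*)$ for a global lift $\Sigma'$. It differs from the
local lifts by rational sections $\phi$ of $L$, whose mutual differences
have poles of order at most $k_i$. If the $\phi$ had poles of order
$e>k_i$, their leading terms would give a nonzero section of $\cO(1-e)$,
which is impossible. So, with $l=k_i-1\ge1$, the scheme $\Sigma'$ is
locally given by
$$xz-t^\beta=t^p\psi/x^l$$
with $\psi$ regular. We may replace $t^p/x^l$ by $t^{p-l\beta}z^l$. This
gives $(*)$, with $x-t^{p-l\beta}z^{l-1}\psi$ in place of $x$. The new
function is congruent to $x$ modulo $(t,z)$, because $p>\beta$.
\end{proof}

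\section{Obstructions to deforming curves}\label{obstruction}

In this section $g\ge2$ and $\chi\ge1$. We use the notation of
Proposition~\ref{facts} and put $r_i=r(E_i)$.

\subsection{A vanishing criterion}

\begin{prop}\label{first}
The curve $C$ is stably degenerate in each of the following cases.
\begin{enumerate}
\item $H^1(S,C+2K_S-\sum(r_i'+2)E_i)=0$ for some integers $r_i'\ge r_i$.
\item All $r_i\le2$, and the points $\xi(E_i)$ of the $b$ bad lines impose
independent conditions on $H^0(S,M)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cC$ be a deformation of $C$ over $R$. We construct compatible
deformations $\Sigma_p$ of $S^\circ$ that contain $\cC_p$.

Given $\Sigma_p$, apply Theorem~\ref{open} with a cover whose members
meeting $E$ are disjoint from $C$. On the other members choose lifts that
contain $\cC_{p+1}$. Then $\mu$ is a cocycle of $L(\sum k_iE_i-C)$. If it
is a coboundary after allowing poles of higher order along $E$, then
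$\Sigma_{p+1}$ exists. In case (1) this holds by Serre duality, since
$k_i\le r_i'+2$.

In case (2), let $E'$ be the sum of the bad lines. As $H^1(L(3E-C))=0$,
there is an exact sequence
$$0\to H^1(L(3E+E'-C))\to\bigoplus_{E_i\subset E'}H^1(\cO_{E_i}(-3))
\to H^0(M)^\vee,$$
whose last map is dual to restriction. By Theorem~\ref{open}, the image of
$\mu$ in the middle term is a linear combination of the classes $o(E_i)$.
Their images in $H^0(M)^\vee$ are independent by hypothesis. So the class
of $\mu$ vanishes.

Thus $\Sigma_p$ exists for all $p$. If $\beta_i<p$ at some stage, then
$\beta_i$ remains constant afterwards, which contradicts
Theorem~\ref{open}(1) for large $p$. Hence every $\Sigma_p$ extends to a
deformation of $S$, and Lemma~\ref{arcs} applies.
\end{proof}

\subsection{Multisecant conics}\label{conics}

\begin{prop}\label{second}
Let $m\ge1$, and let $\pi:S\to B=\PP^1$ be a conic bundle with fiber class
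$q$, such that $a:=C\cdot q\ge4$ and each $E_i$ is a component of a fiber
$E_i+\ell_i$. Put $x_i=E_i\cap\ell_i$, and assume that
$\rho_i:=\rho(E_i,x_i)$ is finite for all $i$. Put $\rho=\sum\rho_i$. If
$$H^1(S,M+E-\rho q)=0,$$
then $C$ is stably degenerate.
\end{prop}
\begin{proof}
Fix a deformation $\cC$ of $C$ over $R$. Put $s_i=\pi(E_i)$ and
$B^*=B\setminus\{s_1,\dots,s_m\}$.

\emph{Step 1: the obstruction.}
The bundle $L(E-C)$ has degree $\le0$ on every component of every fiber,
and total degree $2-a<0$. So it has no sections on any fiber, and
$\cQ:=R^1\pi_*L(E-C)$ is locally free of rank $a-3$. There are exact
sequences
\begin{gather}
0\to\pi_*L\to\pi_*(L|_C)\to R^1\pi_*L(-C)\to0,\label{push}\\
0\to\textstyle\bigoplus_ik(s_i)\to R^1\pi_*L(-C)\to\cQ\to0.\label{torsion}
\end{gather}
By the hypothesis and Serre duality,
\begin{equation}\label{nosection}
H^0\bigl(B,\cQ(\textstyle\sum\rho_is_i)\bigr)=H^1(L(E-C+\rho q))
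\simeq H^1(L(2E-C+\rho q))=0 .
\end{equation}

The normal bundle in $V$ of a fiber $q$ is an extension of $L|_q$ by
$\cO_q$. So the Hilbert scheme $\mathcal M$ of $V$ is smooth of dimension
$4$ along $B$, and $N_{B/\mathcal M}=\pi_*L$. A deformation of $B^*$ in
$\mathcal M$ over $R_p$ sweeps out a deformation of $\pi^{-1}(B^*)$ in
$V$. Call it \emph{secant} if this surface contains the part of $\cC_p$
over $B^*$.

A secant deformation can be lifted to $R_{p+1}$, since $B^*$ is affine.
The failure of the lift to be secant is a section of $L|_C$ over $B^*$.
By \eqref{push}, its class $\epsilon\in H^0(B^*,\cQ)$ does not depend on
the lift, and it vanishes exactly when a secant lift exists. We shall show
that $\epsilon$ has a pole of order at most $\rho_i$ at $s_i$.

\emph{Step 2: local equations.}
Fix $i$, and write $\ell=\ell_i$ and $x=x_i$. The scheme $\zeta=C\cap\ell$
has length $a$ and does not contain $x$. Near $\zeta$, choose generators
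$c,f$ of the ideal of $\cC$ such that $f$ modulo $t$ defines $S$. Let
$\mathcal A$ be the complete local ring of
$\mathcal M\times\operatorname{Spec}R$ at $E_i+\ell$. On the universal
conic, the equation $c=0$ defines near $\zeta$ a scheme $Z$ that is finite
and flat of degree $a$ over $\mathcal A$. Put
$$\Phi:=f|_Z\in\cO(Z)\simeq\mathcal A^{\oplus a}.$$

If $\Sigma$ is a swept surface, then $\Sigma\cap\{c=0\}$ and $\cC$ are
both flat deformations of $C$ inside $\{c=0\}$, and $f$ measures their
difference. Hence, on the punctured formal disc at $s_i$, the secant
condition is $\Phi=0$. On a lift of a secant deformation, $\Phi$ is $t^p$
times a representative of $\pm\epsilon$.

At $t=0$, the function $\Phi$ vanishes at every conic that lies on $S$
near $\zeta$. Its derivative there sends a normal field to its component
in $L|_Z$. Along $B$ this is the first map of \eqref{push}. By
\eqref{torsion}, its elementary divisors are $1,1,s$, where $s$ is a
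parameter on $B$.

We may therefore take two components of $\Phi$ as coordinates
$\lambda_1,\lambda_2$. On $\lambda=t=0$, a third component defines a node
with $B$ as one branch, and we apply the Morse lemma with parameter $t$.
Finally we reduce the other components modulo these three. We obtain
$\mathcal A=R[[s,\eta,\lambda_1,\lambda_2]]$ and a basis in which
\begin{equation}\label{form}
\Phi=\bigl(\lambda_1,\ \lambda_2,\ s\eta-\tau,\
\phi^+(s)+\phi^-(\eta)\bigr).
\end{equation}
Here $B=\{t=\lambda=\eta=0\}$, $\tau\in tR$,
$\phi^+\in sR[[s]]^{a-3}$ and $\phi^-\in R[[\eta]]^{a-3}$.

\emph{Step 3: the lines meeting $\ell$.}
The map $H^0(N_{E_i/V})\to H^0(L|_{E_i})$ is onto, and
$T_xS=T_xE_i+T_x\ell$. So $\mathrm{ev}$ is transverse to $\ell$ at
$(E_i,x)$, and the lines $E'$ near $E_i$ that meet $\ell$ form a smooth
formal curve $D$. Let $x':D\to\ell$ be the point of intersection. Its
fiber over $x$ has length $\rho_i$.

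The conics $\ell\cup E'$ embed $D$ in $\{t=\Phi=0\}$ as a branch different
from $B$. Hence $D=\{t=\lambda=s=0\}$ and $\phi^\pm\equiv0$ modulo $t$. In
particular, along $B$ the last $a-3$ components in \eqref{form} trivialize
$\cQ$.

\medskip\noindent\textbf{Claim.}
If $\tau\ne0$, then $\phi^-=t^\alpha\psi$ for some $\alpha\ge1$, where
$\psi|_{t=0}$ vanishes to order at most $\rho_i$ at $\eta=0$.
\medskip

By transversality, a deformation $\ell_\alpha$ of $\ell$ over $R_\alpha$
gives in the same way a family of conics over
$D_\alpha=\operatorname{Spf}R_\alpha[[\eta]]$. Suppose that $f$ vanishes
on $\ell_\alpha\cap\{c=0\}$ near $\zeta$. Then $\Phi=0$ on $D_\alpha$, and
so $s\eta=\tau$ there. This forces $s=0$ on $D_\alpha$, and
$\tau\equiv\phi^-\equiv0$ modulo $t^\alpha$. Since $\tau\ne0$, there is a
largest $\alpha$ for which such an $\ell_\alpha$ exists.

Lift $\ell_\alpha$ to $R_{\alpha+1}$, which is possible as
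$H^1(N_{\ell/V})=0$. On $D_{\alpha+1}$ we have $\Phi=t^\alpha\sigma$,
where $\sigma\in H^0(L|_\zeta)$ is independent of $\eta$. The map
$H^0(N_{\ell/V})\to H^0(L|_\ell)$ is onto and $\alpha$ is maximal, so
$\sigma\notin H^0(L|_\ell)$. Also $\phi^+(s)=0$ on $D_{\alpha+1}$, because
$t$ divides $\phi^+$ and $t^\alpha$ divides $s$. Thus $\psi|_{t=0}$
consists of the last $a-3$ components of $\sigma$.

We now identify the span of the first three basis vectors along $D$. By
\eqref{form}, it is the saturation of the image of the derivative of
$\Phi$. A normal field to $\ell\cup E'$ restricts to a normal field to
$\ell$ with at most a simple pole at $x'$. So this image lies in
$$\mathcal K:=H^0(\ell,L(x'))\subset H^0(L|_\zeta)\otimes k[[\eta]] .$$
As $\mathcal K$ is a direct summand of rank $3$, it equals the span in
question. Therefore $\psi|_{t=0}$ is the class of $\sigma$ modulo
$\mathcal K$.

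In the space
$$H^0(L|_\zeta)/H^0(L|_\ell)=H^1(\ell,L(-\zeta))
\simeq H^0(\cO_\ell(a-3))^\vee,$$
the image of $\sigma$ is nonzero, and the image of $\mathcal K$ is the
line spanned by evaluation at $x'$. Since $a\ge4$, these lines define an
embedding $\ell\hookrightarrow\PP^{a-3}$. Hence the zero scheme of
$\sigma$ modulo $\mathcal K$ is either empty or the fiber of $D\to\ell$
over $x$. This proves the claim.

\emph{Step 4: conclusion.}
On the punctured disc, a secant deformation over $R_p$ is given by
$\lambda=0$ and $\eta=\tau/s$. The same formulas define a lift, so
$$\pm t^p\epsilon\equiv\phi^+(s)+\phi^-(\tau/s)\pmod{t^{p+1}} .$$
If $\tau=0$, then $\epsilon$ has no pole. Otherwise write
$\psi=\sum\psi_l(t)\eta^l$, and choose $l_0\le\rho_i$ with
$\psi_{l_0}(0)\ne0$. The coefficient of $s^{-l_0}$ shows that
\begin{equation}\label{bounded}
p\le\alpha+l_0\operatorname{ord}_t\tau .
\end{equation}
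So the terms $t^\alpha\psi_l\tau^ls^{-l}$ with $l>\rho_i$ vanish modulo
$t^{p+1}$. In both cases the pole of $\epsilon$ has order at most $\rho_i$.

By \eqref{nosection}, $\epsilon=0$. Hence secant deformations exist for
all $p$, and \eqref{bounded} shows that $\tau=0$ at every $s_i$. These
deformations therefore extend over the points $s_i$, and they sweep out
deformations of $S$. Each such surface contains a dense open subscheme of
$\cC_p$, and hence all of $\cC_p$ by flatness. Lemma~\ref{arcs} completes
the proof.
\end{proof}

\subsection{Stably degenerate curves}

\paragraph{Proof of Theorem~\ref{main}.}
By Proposition~\ref{facts} we may assume that $g\ge2$. By
Lemma~\ref{lines}, $n\le5$ and all $r_i\le\delta$. For $b\ge1$, the
inequality $\chi\ge\chi_0$ implies
\begin{align}
\chi-1-b\Bigl(\tbinom{\delta+1}2-1\Bigr)&\ge\tbinom{2\delta-2}2,
\label{ineq1}\\
\chi-1-(8-n)(\delta-2)-b(\nu-2)(\delta-1)&\ge
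\max\Bigl\{1,\tbinom{\delta-2}2\Bigr\}.\label{ineq2}
\end{align}

Let $E'$ be the sum of the bad lines among the $E_i$, and put
$M'=M-(\delta-1)E'$. If $H^1(M')=0$, then Proposition~\ref{first}(1)
applies. So assume that $H^1(M')\ne0$.

The left side of \eqref{ineq1} is $\chi(S,M')$. Also $h^2(M')=0$, because
$(K_S-M')\cdot C=2-2g<0$. Hence
\begin{equation}\label{large}
h^0(M')>\tbinom{2\delta-2}2 .
\end{equation}
By Lemma~\ref{zariski} there is a line $\ell$ with $M'\cdot\ell\le-2$. We
have $0<M'\cdot E_i\le\delta$, so no $E_i$ is a fixed component of $|M'|$.
Thus the nef part $M_0'$ satisfies
$$M_0'\cdot E_i\le\delta-2\,\ell\cdot E_i .$$
On the other hand $M\cdot\ell\ge-1$, by \eqref{M} and Lemma~\ref{zariski}.
So $\ell$ meets $E$.

Suppose that $\ell\cdot E\ge2$. If $\ell$ meets two of the lines, say
$E_i$ and $E_j$, put $\Gamma=\ell+E_i+E_j$. Otherwise
$\ell\cdot E_i\ge2$ for some $i$, and we put $\Gamma=\ell+E_i$. In both
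cases $\Gamma$ is nef and big and $M_0'\cdot\Gamma\le2\delta-4$. By
Lemma~\ref{zariski}(2), this contradicts \eqref{large}.

Therefore $\ell\cdot E=1$, say $\ell\cdot E_1=1$. The class $q=\ell+E_1$
defines a conic bundle with $q\cdot E_i=0$ for all $i$. The $E_i$ lie in
distinct singular fibers, so $m\le8-n$. With $a=C\cdot q$ we have
$$0\le M'\cdot q=a-4\le\delta-2 .$$
In the notation of Proposition~\ref{second}, $\rho_i=1$ for a good line
and $\rho_i\le\nu-1$ for a bad line. So $\rho\le m+b(\nu-2)$.

Put $G=M+E-\rho q$. Then $h^2(G)=0$, since $(K_S-G)\cdot q=2-a<0$. By
\eqref{M} and \eqref{ineq2},
$$\chi(S,G)=\chi-1+m-\rho(a-3)\ge\max\Bigl\{1,\tbinom{\delta-2}2\Bigr\}.$$
Suppose that $H^1(G)\ne0$. Then $h^0(G)>\binom{\delta-2}2$, and there is a
line $\ell'$ with $G\cdot\ell'\le-2$. Since $(M+E)\cdot\ell'\ge-1$ by
\eqref{M}, we have $q\cdot\ell'\ge1$. So $q+\ell'$ is nef and big, and
$$G_0\cdot(q+\ell')\le G\cdot q-2=a-6\le\delta-4 .$$
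This contradicts Lemma~\ref{zariski}(2). Hence $H^1(G)=0$, and $C$ is
stably degenerate by Proposition~\ref{second}.

The last assertion of the theorem follows from $b\le9-n$ and
Theorem~\ref{nasu}. \qed

\subsection{The local ring}

\begin{prop}\label{squares}
Let $X=(X_1,\dots,X_{d+g+n})$, $y=(y_1,\dots,y_m)$ and
$J=(y_1^2,\dots,y_m^2)$. For any $b$ there is a presentation
$$\widehat\cO_{\Hilb V,[C]}=k[[X,y]]/I\qquad\text{with }I\subset J,$$
in which $W=\{y=0\}$. The first order deformation
$\partial/\partial y_i$ lies on a deformation of $S^\circ$ that has a pole
along $E_i$ and along no other line.
\end{prop}
\begin{proof}
Put $A_0=k[[X_1,\dots,X_{n+1},y]]/J$, with maximal ideal $\mathfrak m$. We
construct a formal deformation $\Sigma$ of $S^\circ$ over $A_0$ that is
given near each point of $E_i$ by $z=y_i/x$, with $x,z$ as in $(*)$.

Choose a basis of $H^0(L)$ and sections
$v_i\in H^0(L(E_i))\setminus H^0(L)$. Together they form a basis of
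$H^0(L(E))$, and they define $\Sigma$ over $A_0/\mathfrak m^2$.

Let $A'\to A'/(\theta)$ be a small extension of Artinian quotients of
$A_0$, with $\theta\in\mathfrak m^2$, and suppose that $\Sigma$ is given
over $A'/(\theta)$. Choose local lifts of the same form. Their differences
are $\theta$ times sections of $L$, whose poles along $E_i$ are bounded as
follows.
\begin{itemize}
\item If $\theta\notin y_iA'$, reduction modulo $y_i$ shows that there is
no pole.
\item If $\theta\in y_iA'$, the pole has order at most $2$. Indeed
$y_i^2=0$, so any regular function, in particular $x'z'-y_i$, restricts on
$z=y_i/x$ to a function with at most a simple pole. We then divide by $x'$.
\end{itemize}
Let $E''$ be the sum of the lines of the second kind. We have
$H^1(L(2E''))=0$, because $L(E_i)$ and $L(2E_i)$ have degrees $0$ and $-1$
on $E_i$. So the local lifts can be corrected to a global one.

The corrected lifts still have the required form. A regular correction is
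absorbed in $z$. If $\theta=y_iu$, then $u\in\mathfrak m$, so
$\theta u=0$ and
$$y_i/x+\theta\phi/x^2=y_i/(x-u\phi).$$
This completes the construction of $\Sigma$.

Since $H^1(N_{C/S})=0$, the deformations of $C$ inside $\Sigma$ are
parametrized by a power series ring over $A_0$ in $h^0(N_{C/S})=d+g-1$
variables. By Proposition~\ref{facts}(1), its tangent space maps
isomorphically onto $H^0(N_{C/V})$. This gives the presentation. Over
$y=0$ the surface $\Sigma$ extends across $E$. So $\{y=0\}\subset W$, with
equality by dimension.
\end{proof}

\paragraph{Proof of Theorem~\ref{ring}.}
(1) The quadratic parts of the elements of $I$ are linear combinations of
the $y_i^2$. Their common zeros are the tangent vectors that lift to
$R_3$. By Proposition~\ref{facts}(3), these form the subspace $y=0$. So
the quadratic parts span $\langle y_1^2,\dots,y_m^2\rangle$, and $I=J$ by
Nakayama's lemma.

(2) If $m=h^1(\mathcal I_C(S))$ is zero, Theorem~\ref{nasu} applies. Let
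$m\ge1$, and suppose first that $n\ne7$. A general member of $W$ has $b=0$
by Proposition~\ref{facts}(4). It has the same $m$, since $m$ depends only
on the class of the curve in the Picard lattice. So $\Hilb V$ is singular
along all of $W$.

If $V=V_7$ and $C$ meets $P$, then $b=0$ and (1) applies. If
$C\cap P=\emptyset$, then $\Hilb V$ is isomorphic near $[C]$ to
$\Hilb\PP^3$ at a curve on a smooth quadric. There it is nonsingular, by
the case $n=8$, in which there are no lines. \qed

\section{Sharpness and examples}\label{examples}

\subsection{Small values of $\chi$}

\paragraph{Proof of Theorem~\ref{sharp}.}
(1) By Theorem~\ref{nasu}, it suffices to show that $C$ is not stably
degenerate if $b\ge1$.

For $V=V_7$ we argue as in \cite[Proposition~5.4]{N}. The curve $C$ misses
$P$. Its image in $\PP^3$ lies on a unique quadric, since $g\ge2$. A
general projective transformation moves this quadric off the center of the
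blow-up, so $C$ is not stably degenerate. This argument works for every
value of $\chi$.

Let $n\ne7$, and suppose that $C$ is stably degenerate. In the notation of
Proposition~\ref{squares}, we then have $\sqrt I=(y)$. As $\chi=1$, the
ideal $I$ is generated by $h^1(N_{C/V})=m$ elements. So it is a complete
intersection, and hence primary. By Theorem~\ref{ring}(1), applied at a
general point of $W$, the Hilbert scheme has multiplicity $2^m$ along $W$.
Thus $I\subset J$ are primary ideals of the same colength at $(y)$, and so
$I=J$.

Now let $E_1$ be bad. The first order deformation $\partial/\partial y_1$
lies on a deformation $\Sigma$ of $S^\circ$ over $R_2$ with $\beta_1=1$
and $\beta_i=2$ for $i\ne1$. By Theorem~\ref{open}, the obstruction to
lifting $\Sigma$ lies in $H^1(L(3E_1))$. It restricts to zero on $E_1$,
because $r_1\ge2$. As $H^1(L(2E_1))=0$, the surface $\Sigma$ lifts to
$R_3$. The curve lifts inside it, since $H^1(N_{C/S})=0$. This contradicts
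$y_1^2\in I$.

(2) The condition $\chi\ge2$ is necessary by (1) and
\cite[Proposition~4.8]{N}. Conversely, let $\chi\ge2$, and let $E_1$ be
the bad line. Then $M$ is effective by \eqref{M}. Its base locus consists
of lines other than $E_1$ and, for $n=1$, possibly the base point of
$|H|$, which is not on $E_1$. So $\xi=\xi(E_1)$ is not a base point, and
Proposition~\ref{first}(2) applies.

Finally let $n=5$. Then $r(E_1)=2$ by Lemma~\ref{lines}. A section
$\lambda$ of $L|_{E_1}$ that vanishes at $\xi$ moves $E_1$ to first order
inside its $2$-fold extension, fixing $\xi$. The obstruction to a second
order deformation through $\xi$ is
$\lambda^2o(E_1)\in H^1(N_{E_1/S}(-\xi))$. It vanishes because $o(E_1)$
annihilates $\lambda$. So $\rho(E_1,\xi)\ge3$. For $n=5$ the map
$\mathrm{ev}$ is finite and flat of degree $3$ \cite{FN}. Hence no other
line passes through $\xi$. \qed

\medskip
Part (1) gives counterexamples on every $V$ of degree $3$, $4$ or $5$.
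Such a $V$ contains a bad line $E$, since otherwise $\mathrm{ev}$ would be
an \'etale cover of the simply connected variety $V$, and $V$ would be a
$\PP^1$-bundle. A general hyperplane section $S\supset E$ is smooth,
because $N_{E/V}^\vee(1)$ is a globally generated bundle of rank $2$. A
general $C\in|-2K_S+2E|$ is one of the canonical curves of
\cite[\S5.2]{N}, with $d=2n+2$, $g=n+2$ and $\chi=1$. It is not stably
degenerate, although the general member of its family $W$ is.

\subsection{Threefolds containing a cone}

\begin{prop}\label{eckardt}
Let $V$ be a smooth cubic $3$-fold with an Eckardt point. For every
$j\ge0$ there is a curve $C\subset S\subset V$ with $d=2j+8$, $g=3j+5$ and
$\chi=j+1$ that is not stably degenerate.
\end{prop}
\begin{proof}
Write the equation of $V$ as $x_0^2x_1+f(x_1,\dots,x_4)=0$, and let
$\iota$ be the involution $x_0\mapsto-x_0$. Let $S$ be cut out by a
general linear form in $x_1,\dots,x_4$. It is smooth and
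$\iota$-invariant, and $S\cap\{x_1=0\}$ consists of three concurrent lines
$E,\ell,\ell'$.

Put $q=E+\ell\sim H-\ell'$ and $q'=E+\ell'\sim H-\ell$. Then $q\cdot q'=2$
and $q+q'\sim H+E$. Both pencils $|q|$ and $|q'|$ are given by linear
forms that do not involve $x_0$. So they define an $\iota$-invariant
morphism
$$\varphi:S\longrightarrow\PP^1\times\PP^1$$
of degree $2$, which contracts only $E$. Let $\bar C$ be a general curve
of bidegree $(j+2,2)$, and put $C=\varphi^{-1}(\bar C)$. Then $C$ is
smooth, connected and disjoint from $E$, with $C/\iota=\bar C$. Its class
is $(j+2)q+2q'$, which gives the stated values of $d$, $g$ and $\chi$.

We have $L|_C\simeq\varphi^*\cO(1,1)|_C$. This isomorphism is equivariant,
because $\iota$ acts trivially on the fibers of both bundles over
$x_0=0$. The bundle $\cO(1,1)(-\bar C)=\cO(-j-1,-1)$ has no cohomology.
Hence the invariant parts satisfy
$$\dim H^0(L|_C)^\iota=4,\qquad H^1(N_{C/V})^\iota=H^1(L|_C)^\iota=0 .$$
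So the fixed locus $(\Hilb V)^\iota$ is smooth at $[C]$, and its tangent
space maps onto $H^0(L|_C)^\iota$.

But $H^0(S,L)^\iota$ is spanned by $x_1,\dots,x_4$ modulo the equation of
$S$, so it has dimension $3$. Therefore the smooth scheme
$(\Hilb V)^\iota$ is not contained in $W$ near $[C]$, and $C$ is not
stably degenerate.
\end{proof}

\paragraph{Proof of Theorem~\ref{cones}.}
Suppose that $V$ contains no cone, and let $C$ be a curve with $\chi\ge1$
that is not stably degenerate. Then $g\ge2$ and $m\ge1$, and $\chi$ is
bounded by Theorem~\ref{main}. By \eqref{M} and Lemma~\ref{zariski}, the
divisor $M+E$ is the sum of a nef divisor $G_0$ and at most eight lines,
and
$$\chi-1+m=h^0(G_0)\ge1+\tfrac12H\cdot G_0 .$$
So $d=H\cdot(M+E)+2n+2m$ is bounded, and hence so is $g$.

Conversely, suppose that $n\ge3$ and $V$ contains a cone. By
Lemma~\ref{lines}, either Proposition~\ref{eckardt} applies or $V=V_7$. On
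$V_7$, take curves of bidegree $(j,j)$, with $j$ large, on a smooth
quadric through the center of the blow-up, chosen to avoid that point.
They have $\chi\ge1$, and they are not stably degenerate by the argument
in the proof of Theorem~\ref{sharp}(1). \qed

\end{document}
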